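# The de Rham complex of the Drinfeld space via Laurent series and $\mathcal D$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a finite extension of $\mathbb Q_p$. Breuil and Qian have determined the spaces of differential forms on the Drinfeld space over $K$ as modules over the distribution algebra of $\mathrm{GL}_n(K)$. They have also split off the top cohomology of the de Rham complex in the derived category of finite length modules. We give a short proof of both theorems. The submodule structure is read off from Laurent expansions on one affinoid torus, and the splitting comes from the de Rham complex of one equivariant $\mathcal D$-module on projective space.

## 1. Introduction

Fix a finite extension $K$ of $\mathbb Q_p$ and an integer $n\ge2$. Put $G=\mathrm{GL}_n(K)$, and let $D(G)$ be its algebra of locally $K$-analytic distributions. The differential forms on the Drinfeld space are among the basic examples of $D(G)$-modules. Their structure was found in the monograph [BQ24], and the purpose of this paper is to reach it by a shorter route. We first recall the history, then state the results and explain the method.

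### 1.1. Historical background

Let $\mathbb H$ be the complement of the $K$-rational hyperplanes in the rigid projective space of dimension $n-1$, and let $\Omega^k$ be the space of analytic $k$-forms on $\mathbb H$. For $J\subseteq[1,n-1]$, let $V_J$ be the smooth generalized Steinberg representation, so that $V_{[1,n-1]}=1$ and $V_\emptyset=\mathrm{St}_n$. Schneider and Stuhler [SS91] proved that
$$H^k:=H^k(\Omega^\bullet)\cong V_{[1,n-k-1]}^\vee .$$

Morita [Mor84] studied the $\Omega^k$ for $n=2$. Filtrations with explicit graded pieces were found by Schneider and Teitelbaum for $k=n-1$ [ST02b], by Pohlkamp for $k=0$ [Po04], and by Orlik in general [Or08]. Together with [OS15], these give the irreducible constituents, but not the extensions between them.

Schraen [Schr11] found the extensions for $\mathrm{GL}_3(\mathbb Q_p)$. Using [Or05] and [Dat06], he also showed that $\Omega^\bullet$ splits in the derived category of abstract $D(G)$-modules. The general description of $\Omega^\bullet$, and the splitting of its top cohomology among modules of finite length, are due to Breuil and Qian [BQ24]. Their description is applied in [Qi25], and duality and finiteness results for these representations are proved in [LSW26]. We know of no proof of the two theorems other than the original one.

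### 1.2. The main results

Parabolic subgroups are lower block triangular, and highest weights refer to the lower Borel subgroup. Let $P_j$ be the parabolic with Levi factor $\mathrm{GL}_j\times\mathrm{GL}_{n-j}$. For $1\le j,k\le n-1$, put $i=n-k$ and
$$\lambda_{k,j}=\begin{cases}s_js_{j-1}\cdots s_i\cdot0=e_i+\dots+e_j-(j-i+1)e_{j+1}&\text{if }j\ge i,\\ s_js_{j+1}\cdots s_i\cdot 0=(i-j+1)e_j-e_{j+1}-\dots-e_{i+1}&\text{if }j\le i.\end{cases}$$
Let $L_{k,j}$ be the simple $\mathfrak{gl}_n$-module of highest weight $\lambda_{k,j}$. Writing $\check{\mathcal F}$ for the dual of the Orlik–Strauch functor, set
$$C_{k,j}=\check{\mathcal F}_{P_j}(L_{k,j},\,1\boxtimes\mathrm{St}_{n-j}).$$
This is the module $C^\vee_{(n-k,j,j)}$ of [BQ24]. Terms $L_{k,j}$ or $C_{k,j}$ with $k\in\{0,n\}$ are to be omitted. Put $X_k=d\Omega^{k-1}$, so that $X_0=X_n=0$.

For constituents $S,S'$ of a multiplicity free module, $S\le S'$ means that $S$ occurs in the submodule with cosocle $S'$. This order determines all submodules.

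**Theorem 1.2.1** ([BQ24, Thm. 1.2.1]).

(i) *For $1\le k\le n-1$, $X_k$ is uniserial with constituents $C_{k,n-1},\dots,C_{k,1}$, starting from the socle. It is the only such coadmissible module.*

(ii) *$\Omega^k$ is the only coadmissible module $M$ with a filtration $0\subseteq M_1\subseteq M_2\subseteq M$, with graded pieces $X_k,H^k,X_{k+1}$, such that $M_2$ is non-split (if $k>0$) and $M/M_1$ is non-split (if $k<n-1$).*

(iii) *$\Omega^k$ is multiplicity free, and the order on its constituents is generated by*
$$C_{k,j+1}<C_{k,j},\quad C_{k+1,j+1}<C_{k+1,j},\quad C_{k,j}<C_{k+1,j},\quad C_{k,n-k}<H^k<C_{k+1,n-k-1}.$$
*In particular, its socle and cosocle are irreducible.*

(iv) *Every $D(G)$-linear map $\Omega^k\to\Omega^{k+1}$ is a multiple of $d$.*

Let $\mathcal C$ be the category of finite length coadmissible $D(G)$-modules whose constituents are duals of Orlik–Strauch representations. In §5.2 we define an object $\widetilde\Omega^0$ of $\mathcal C$, characterized by its ordered set of constituents. It is the space of sections of a $\mathcal D$-module $\mathcal M$ on $\mathbb P=\mathbb P^{n-1}$, and we put $\widetilde\Omega^\bullet=\Gamma(\mathbb P,\Omega^\bullet_{\mathbb P}\otimes\mathcal M)$.

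**Theorem 1.2.2** (cf. [BQ24, Cor. 1.2.3]). *The complex $\widetilde\Omega^\bullet$ lies in $\mathcal C$ and surjects onto $\Omega^\bullet$. Its only cohomology is $(\mathrm{St}_n^\vee)^{\oplus n}$, in degree $n-1$. Hence each splitting $s$ of $H^{n-1}(\widetilde\Omega^\bullet)\to H^{n-1}$ defines a subcomplex $\widetilde\Omega_s^\bullet$, and*
$$\mathrm{St}_n^\vee[1-n]\xleftarrow{\ \sim\ }\widetilde\Omega_s^\bullet\longrightarrow\Omega^\bullet$$
*is a section of $\Omega^\bullet\to H^{n-1}[1-n]$ in $D^b(\mathcal C)$. The splittings $s$ form an affine space of dimension $n-1$.*

Both theorems carry over to the holomorphic discrete series (§5.4). Breuil and Qian assemble their complex term by term, after characterizing each term by its shape [BQ24, Thm. 1.2.2]. Here the terms of positive degree are given by a formula, so we neither need nor reprove that characterization.

### 1.3. Ideas of the proofs

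Theorem 1.2.1 is proved in §3. The algebraic forms on the torus $\{z_1\cdots z_n\ne0\}$ sit inside $\Omega^k$, and one identity from invariant theory describes the $\mathfrak{gl}_n$-submodules they generate. Laurent expansion is a $\mathfrak{gl}_n$-linear map in the opposite direction, and it transfers this description to $\Omega^k$. Uniqueness then follows from the vanishing of $\mathrm{Ext}^1(S,\Omega^k)$ for every constituent $S$ other than the socle.

Theorem 1.2.2 is proved in §§4–5. We glue only one module, $\widetilde\Omega^0$, which requires only upper bounds on Ext groups. The necessary non-vanishing of Yoneda products comes from the hyperplane class of a projective space. Two filtrations of $\widetilde\Omega^0$ then confine its de Rham cohomology to degrees $\le n-1$ and $\ge n-1$ respectively. The Kazhdan–Lusztig theory, wall-crossing functors and Ext-cubes of [BQ24] are not used.

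Several ingredients come from earlier work.

- Filtering forms by the number of poles in their Laurent expansions goes back to [ST02b].
- The modules of §3.1 are bounded weight modules, whose realization by differential forms is familiar from [Mat00].
- The use of translation invariant forms follows [S92], [Schr11] and [BQ24].
- The ordered set of constituents of $\widetilde\Omega^0$ was discovered in [BQ24].
- Proposition 4.1.1 is a weak form of a spectral sequence of [BQ24]. The comparison of convergent and polynomial germs in its proof is adapted from theirs (see also [BCGP25]). Arguing on stalks replaces their analysis of distribution algebras.
- The use of two filtrations is modelled on tilting perverse sheaves [BBM04].

### 1.4. General notation

We write $B=TU$ for the lower Borel subgroup, put $P_n=G$, and use Gothic letters for Lie algebras. The group $G$ acts on $\mathbb P$ by $z\mapsto zg^{-1}$, so the matrix unit $E_{ab}$ acts as the Lie derivative along $z_a\partial/\partial z_b$. For nonempty $X\subseteq[1,n]$, let $\mathbb P_X=\{z_a=0\text{ for }a\notin X\}$. The stabilizer of $\mathbb P_j:=\mathbb P_{[1,j]}$ is $P_j$.

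Continuous and algebraic duals are written $(-)^\vee$ and $(-)^*$, and $\mathrm{Ind}$ is unnormalized smooth induction. Submodules of coadmissible modules [ST03] are understood to be closed. The groups $\mathrm{Ext}_{D(G)}$ are computed among abstract modules. An extension of coadmissible modules is coadmissible [Bre19, Lemme 2.1.1].

## 2. Preliminaries

We collect the known results on locally analytic and smooth representations that we use.

### 2.1. Orlik–Strauch modules and Orlik's filtration

Let $\mathcal O^P$ be the parabolic category $\mathcal O$ with weights in $\mathbb Z^n$. Take $M\in\mathcal O^P$, generated by a finite-dimensional $P$-stable subspace $F$, and a smooth finite length representation $\pi$ of the Levi factor. Then $\mathcal F_P(M,\pi)$ consists of the functions in the locally analytic induction of $F^*\otimes\pi$ that are killed, under right differentiation, by the kernel of $U(\mathfrak g)\otimes_{\mathfrak p}F\to M$. Its dual $\check{\mathcal F}_P(M,\pi)$ has the following properties.

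**(F1)** It is coadmissible of finite length, exact and covariant in $M$, and exact and contravariant in $\pi$. If $M\in\mathcal O^Q$ with $Q\supseteq P$, then $\check{\mathcal F}_P(M,\pi)=\check{\mathcal F}_Q(M,\mathrm{Ind}_P^Q\pi)$ [OS15].

**(F2)** It is irreducible if $M$ and $\pi$ are irreducible and $P$ is maximal for $M$ [OS15]. In that case it determines $M$ and $\pi$ ([OSc14, §3], [Bre16, Cor. 2.7]).

**(F3)** Maps from it to a $D(G)$-module $Y$ correspond to maps $M\otimes\pi^\vee\to Y$ that are linear over $\mathfrak g$ and $D(P)$ ([OS15, §3], [AS22]). Consequently, $\check{\mathcal F}_P$ commutes with tensoring by algebraic representations of $G$ [JLS, §2.3].

**Theorem 2.1.1** ([Or08]; see [OS15, §7] and [Or15, Thm. 2.2]). *$\Omega^k$ is coadmissible and has a filtration $\Omega^k=\mathrm{Fil}^1\supseteq\dots\supseteq\mathrm{Fil}^n=H^0(\mathbb P,\Omega^k_{\mathbb P})$ with exact sequences*
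$$0\to\check{\mathcal F}_{P_j}(\widetilde H_j,1\boxtimes\mathrm{St}_{n-j})\to\mathrm{Fil}^j/\mathrm{Fil}^{j+1}\to H^{n-j}(\mathbb P,\Omega^k_{\mathbb P})\otimes V_{[1,j-1]}^\vee\to0,$$
*where $\widetilde H_j=\ker\big(H^{n-j}_{\mathbb P_j}(\mathbb P,\Omega^k_{\mathbb P})\to H^{n-j}(\mathbb P,\Omega^k_{\mathbb P})\big)$.*

### 2.2. Smooth representations attached to segments

This subsection is needed only in §5. For representations $\rho_i$ of $\mathrm{GL}_{n_i}(K)$, put
$$\langle\rho_1,\rho_2,\rho_3,\dots\rangle=\rho_1\boxtimes\rho_2|\det|^{n_1}\boxtimes\rho_3|\det|^{n_1+n_2}\boxtimes\cdots,$$
and let $\rho_1\times\rho_2\times\cdots$ be its parabolic induction. This is the Bernstein–Zelevinsky product, twisted so as to be defined over $K$.

A *segment* is a nonempty interval $x=[a,b]\subseteq[1,n]$. Put $\nu_i=|\cdot|^{1-i}$, and consider the representations $1_x=|\det|^{1-a}$ and $\mathrm{St}_x=|\det|^{1-a}\mathrm{St}_{|x|}$ of $\mathrm{GL}_{|x|}(K)$. For an ordering $o=(o_1,\dots,o_n)$ of $[1,n]$, put $\chi_o=\langle\nu_{o_1},\dots,\nu_{o_n}\rangle$. We use the following facts from [BZ77, §2] and [Z80, §2].

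- $1_x$ is the socle and $\mathrm{St}_x$ the cosocle of $\nu_a\times\dots\times\nu_b$. In $\nu_b\times\dots\times\nu_a$ the roles are reversed.
- If two segments are disjoint and not adjacent, the product of irreducible representations attached to them is irreducible and independent of the order.
- $\mathrm{Ind}_B^G\chi_o$ contains each $V_J$ exactly once. The Jacquet module $(V_J)_U$ is the sum of those $\chi_o$ in which $i$ precedes $i+1$ exactly when $i\in J$. The analogous statements hold for Levi subgroups.

For a segment $x=[a,b]$, define
$$\rho_x=\mathrm{St}_{[1,a-1]}\times\mathrm{St}_{[b+1,n]},\qquad\pi_x=\langle1_x,\rho_x\rangle,\qquad I_x=(\mathrm{Ind}_{P_{|x|}}^G\pi_x)^\vee,$$
where empty factors are omitted. Then $\pi_x$ is irreducible, and $\pi_{[1,j]}=1\boxtimes\mathrm{St}_{n-j}$. The geometric lemma gives (S1) below, and (S2) follows from it.

**(S1)** $(\mathrm{Ind}\,\pi_x)_U$ is the sum, with multiplicity one, of those $\chi_o$ in which $x$ appears in increasing order while $[1,a-1]$ and $[b+1,n]$ appear in decreasing order. The character $\chi_o$ comes from the $B$-orbit of $\mathbb P_X\in G/P_{|x|}$, where $X=\{m:o_m\in x\}$.

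**(S2)** $I_x$ is multiplicity free, with constituents $V_J^\vee$ for $[a,b-1]\subseteq J\subseteq[a-1,b]$. Thus $J=\emptyset$ occurs exactly when $a=b$. A nonempty $J$ occurs exactly when $J=[u,v]$ with $a\in\{u,u+1\}$ and $b\in\{v,v+1\}$.

## 3. The structure of $\Omega^k$

We prove Theorem 1.2.1, first studying algebraic forms on a torus and then passing to $\mathbb H$.

### 3.1. Algebraic forms on the torus

Let $\widetilde A^\bullet$ be the span of the monomials $z^\mu dz_S$ with $\mu\in\mathbb Z^n$, $S\subseteq[1,n]$ and $\sum\mu_a+|S|=0$. Let $\iota$ be contraction with $\sum z_a\partial/\partial z_a$. Then $d\iota+\iota d=0$, and $A^k:=\ker(\iota|\widetilde A^k)$ is a $\mathfrak g$-submodule of $\Omega^k$. Put $\theta_a=dz_a/z_a$. The monomials of weight zero are the products $\theta_S$.

The *pole set* of a monomial is $\{a:\mu_a<0\}$. Let $\widetilde A_\Sigma$ be spanned by the monomials with pole set contained in $\Sigma$, and put
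$$\widetilde A_c=\sum_{|\Sigma|=c}\widetilde A_\Sigma,\qquad Q_\Sigma=\widetilde A_\Sigma\Big/\sum_{\Sigma'\subsetneq\Sigma}\widetilde A_{\Sigma'}.$$
All these spaces carry actions of $\mathfrak g$, $d$ and $\iota$. For $k\le n-1$ we have $\widetilde A^k=\widetilde A^k_{n-1}$.

Consider a weight $\lambda$ with $\lambda_a\neq0$. In that weight, $\theta_a\wedge$ is a contracting homotopy for $\iota$, and contraction with $\lambda_a^{-1}z_a\partial/\partial z_a$ is one for $d$. Neither changes pole sets, and the second anticommutes with $\iota$. Therefore, in each of the spaces above,
$$\ker\iota=\operatorname{im}\iota\quad\text{and}\quad\ker\iota\cap\ker d=\operatorname{im}d\iota\qquad\text{in every nonzero weight.}\tag{1}$$

**Lemma 3.1.1.** *Let $\omega\in A^k$. If $\omega$ involves a monomial with pole set $\Sigma$, then $U(\mathfrak g)\omega\supseteq d\iota\widetilde A^k_\Sigma$. If $d\omega$ involves such a monomial, then $U(\mathfrak g)\omega\supseteq\iota\widetilde A_\Sigma^{k+1}$.*

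*Proof.* Let $\mathbb W$ be the superalgebra of polynomial differential operators in the $z_a$ and the $dz_a$. The operators $d$ and $\iota$, the degree in $z$ and the degree in $dz$ span a copy of $\mathfrak{gl}(1|1)$ in $\mathbb W$.

The algebra of symbols of $\mathbb W$ is the supersymmetric algebra on $n$ vectors and $n$ covectors of $\mathfrak{gl}(1|1)$. By the first fundamental theorem [Se01, §1], its invariants are generated by the $n^2$ scalar products. These are the symbols of the $E_{ab}$. By induction on the degree, the supercommutant of $\mathfrak{gl}(1|1)$ in $\mathbb W$ is the image of $U(\mathfrak g)$.

Let $\mathbb W_0$ be the subalgebra preserving both degrees. For $P\in\mathbb W_0$, the superbracket $[d,[\iota,P]]$ commutes with $\mathfrak{gl}(1|1)$. Since $\iota\omega=\iota d\omega=0$, we obtain
$$d\iota P\omega+\iota Pd\omega=[d,[\iota,P]]\,\omega\in U(\mathfrak g)\omega.$$
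The projections onto the form degrees belong to $\mathbb W_0$, so each of the two terms lies in $U(\mathfrak g)\omega$.

It remains to see that $\mathbb W_0\eta\supseteq\widetilde A^m_\Sigma$ whenever $\eta\in\widetilde A^m$ involves a monomial with pole set $\Sigma$. The operators $z_a\partial/\partial z_a$ and the matrix units on the $dz_S$ isolate that monomial and change $S$ at will. Multiplications and differentiations then lead to any exponent whose pole set is contained in $\Sigma$. ∎

**Lemma 3.1.2.** *Let $1\le j\le n-1$ and $\Sigma=[j+1,n]$. Then $d\iota Q^k_\Sigma\cong L_{k,j}$ for $1\le k\le n-1$, and $d\iota Q_\Sigma^k=0$ for $k\in\{0,n\}$.*

*Proof.* The last claim follows from $d\iota=-\iota d$. By Lemma 3.1.1, every nonzero element generates $d\iota Q_\Sigma^k$. So it suffices to find a highest weight.

The weights $\lambda$ of $Q_\Sigma$ have sum zero, with $\lambda_a\ge0$ for $a\le j$ and $\lambda_a\le0$ for $a>j$. Suppose $\lambda\ne0$ has $r$ positive and $s$ negative entries. Its weight space is
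$$z^\lambda\theta_S\wedge{\textstyle\bigwedge^\bullet}\langle\theta_a:\lambda_a\ne0\rangle,\qquad S=\{a>j:\lambda_a=0\},$$
with Poincaré polynomial $t^{n-j-s}(1+t)^{r+s}$. By (1), its image under $d\iota$ has Poincaré polynomial $t^{n-j-s+1}(1+t)^{r+s-2}$.

Hence, with $i=n-k$, the weight $\lambda$ occurs in $d\iota Q^k_\Sigma$ exactly when $r\ge j-i+1$ and $s\ge i-j+1$. The weight $0$ does not occur. The weight $\lambda_{k,j}$ satisfies these conditions, whereas each $\lambda_{k,j}-e_a+e_{a+1}$ violates a sign condition or one of the two inequalities. ∎

**Corollary 3.1.3.** *$\Omega^k$ is multiplicity free, with constituents $H^k$, $C_{k,j}$ and $C_{k+1,j}$ for $1\le j\le n-1$. The last two occur in $\mathrm{Fil}^j/\mathrm{Fil}^{j+1}$.*

*Proof.* Put $c=n-j$ and $\Sigma=[j+1,n]$. In the Koszul complex, $\Omega_{\mathbb P}^k$ is the kernel of $\iota$ on $\bigwedge^kK^n\otimes\mathcal O(-k)$. For $k<n$, the Čech complex identifies $H^c_{\mathbb P_j}$ of the latter bundle with $Q_\Sigma^k$. Vector bundles have no local cohomology in degrees below $c$, so $H^c_{\mathbb P_j}(\mathbb P,\Omega_{\mathbb P}^k)=\ker(\iota|Q^k_\Sigma)$.

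This module surjects onto $H^c(\mathbb P,\Omega^k_{\mathbb P})$, because $c$ affine open sets cover $\mathbb P\setminus\mathbb P_j$. Its weight zero part and $H^c(\mathbb P,\Omega_{\mathbb P}^k)$ are both lines if $k=c$, and are both zero otherwise. Hence $\widetilde H_j$ is the sum of the nonzero weight spaces. By (1) and Lemma 3.1.2, it is an extension of $L_{k+1,j}$ by $L_{k,j}$. Now apply Theorem 2.1.1, (F1) and (F2). ∎

Fix $k$, and consider the following submodules of $A^k$:
$$E_c=d\iota\widetilde A_c^k,\qquad N_c=\iota\widetilde A_c^{k+1},\qquad Z=\ker(d|A^k).$$
Let $\Lambda$ be the weight zero part of $A^k$. It is spanned by the $\iota\theta_S$ with $|S|=k+1$.

In nonzero weights, (1) gives $E_c=Z\cap\widetilde A_c$ and $N_c=A^k\cap\widetilde A_c$. In weight zero, $E_c$ vanishes, $Z$ is $\Lambda$, and $N_c$ is $\Lambda$ if $c>k$ and zero otherwise. In particular $E_c/E_{c-1}=\bigoplus_{|\Sigma|=c}d\iota Q^k_\Sigma$. We obtain a strictly increasing chain
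$$0\subset E_1\subset\dots\subset E_{n-1}\subset Z\subset Z+N_1\subset\dots\subset Z+N_{n-1}=A^k,\tag{2}$$
where the $E_c$ are omitted if $k=0$, and the $Z+N_c$ are omitted if $k=n-1$.

Write this chain as $F_0\subset\dots\subset F_r$. By Corollary 3.1.3, $r$ is the length of $\Omega^k$. Define $\Gamma_i\subseteq F_i$ to be $E_c$, $E_k\oplus\Lambda=Z\cap\widetilde A_k$ or $N_c$, according as $F_i$ is $E_c$, $Z$ or $Z+N_c$. Then $\Gamma_i+F_{i-1}=F_i$.

**Lemma 3.1.4.** *No proper $\mathfrak g$-submodule of $\Gamma_i$ surjects onto $F_i/F_{i-1}$.*

*Proof.* Let $\Gamma'\subseteq\Gamma_i$ surject onto $F_i/F_{i-1}$.

- If $\Gamma_i=E_c$, every pole set of size $c$ is involved in some element of $\Gamma'$.
- If $\Gamma_i=N_c$, the same holds for $d\Gamma'$.
- If $\Gamma_i=E_k\oplus\Lambda$, then $\Gamma'$ contains $\Lambda$, which involves every pole set of size $k$.

In each case Lemma 3.1.1 gives $\Gamma'=\Gamma_i$. ∎

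### 3.2. Laurent expansions

Let $\varpi$ be a uniformizer, and let $\mathcal U$ be the affinoid torus defined by $|z_a/z_1|^n=|\varpi|^{a-1}$ for all $a$. On $\mathcal U$, the nonzero terms of a $K$-rational linear form have constant and pairwise distinct absolute values. In particular $\mathcal U\subset\mathbb H$.

For $\omega\in\Omega^k$, or for a $G$-translate $\omega$ of an element of $\widetilde A$, let $\omega_\lambda\in\widetilde A$ be the part of weight $\lambda$ in its Laurent expansion over $\mathcal U$. The maps $\omega\mapsto\omega_\lambda$ are continuous on $\Omega^k$. The expansion commutes with $\mathfrak g$, $d$ and $\iota$. It is injective because $\mathbb H$ is smooth and connected.

Call a $\mathfrak g$-submodule $F\subseteq\widetilde A$ *stable* if $(g\omega)_\lambda\in F$ for all $\omega\in F$, all $g\in G$ and all $\lambda$.

**Lemma 3.2.1.** *The $F_i$ and the $\Gamma_i$ are stable.*

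*Proof.* Stability is preserved by sums, by intersections, and by taking images and kernels of $d$ and $\iota$. So it suffices to treat $\widetilde A_c$. A translate of a monomial in $\widetilde A_c$ is a polynomial form divided by powers of at most $c$ rational linear forms. Each of these has a unique dominant term, and only the variable of that term appears with negative exponent in the expansion of its inverse. ∎

For a stable $F\subseteq A^k$, put
$$F^\natural=\{\omega\in\Omega^k:(g\omega)_\lambda\in F\text{ for all }g\text{ and }\lambda\}.$$
This is a closed $G$-stable subspace, hence a submodule, and $F^\natural\cap A^k=F$. The operation $\natural$ commutes with intersections.

The chain $(F_i^\natural)$ is strictly increasing and has length $r$, so it is a composition series. Put $S_i=F_i^\natural/F_{i-1}^\natural$. For any stable $F$,
$$S_m\text{ occurs in }F^\natural\iff F\cap F_m\ne F\cap F_{m-1}.\tag{3}$$

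**Proposition 3.2.2.** *The cosocle of $\Gamma_i^\natural$ is $S_i$.*

*Proof.* Clearly $S_i$ is a quotient. Suppose there is also a surjection $\psi:\Gamma_i^\natural\to S_m$ with $m<i$.

Since $S_m$ has multiplicity one, $F_m^\natural=(\Gamma_i\cap F_m)^\natural+F_{m-1}^\natural$. Taking weight components shows that $\Gamma_i\cap F_m$ surjects onto $F_m/F_{m-1}$. Again by multiplicity one, after composing with an automorphism of $S_m$ we may assume that $\psi$ is the natural projection on $(\Gamma_i\cap F_m)^\natural$.

Laurent expansion gives a $\mathfrak g$-linear map $S_m\to\prod_\lambda(F_m/F_{m-1})_\lambda$. Compose it with $\psi$ and restrict to $\Gamma_i$. Weight vectors go to weight vectors, so we obtain a $\mathfrak g$-linear map
$$\Gamma_i\longrightarrow F_m/F_{m-1}$$
which is already surjective on $\Gamma_i\cap F_m\subseteq F_{i-1}$. Its kernel is therefore a proper submodule that surjects onto $F_i/F_{i-1}$. This contradicts Lemma 3.1.4. ∎

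*Proof of Theorem 1.2.1(iii) and of the descriptions in (i) and (ii).* We have $Z^\natural=\ker d$ and $X_k\subseteq E_{n-1}^\natural\subsetneq Z^\natural$. As $H^k$ is irreducible, $X_k=E_{n-1}^\natural$. By Proposition 3.2.2, $X_k$ is uniserial for $k\ge1$.

Corollary 3.1.3 and induction on $k$ show that the constituents of $X_k$ are the $C_{k,j}$, and the filtration $\mathrm{Fil}^\bullet$ fixes their order. Thus the steps $E_c$, $Z$ and $Z+N_c$ of (2) correspond to $C_{k,n-c}$, $H^k$ and $C_{k+1,n-c}$. By (3) and the description of $E_c$ and $N_c$ by weights:

- $E_c^\natural$ has the constituents $C_{k,j}$ with $j\ge n-c$;
- $(E_k\oplus\Lambda)^\natural$ has the constituents $H^k$ and $C_{k,j}$ with $j\ge n-k$;
- $N_c^\natural$ has the constituents $C_{k,j}$ and $C_{k+1,j}$ with $j\ge n-c$, together with $H^k$ if $c>k$.

By Proposition 3.2.2, this is the order stated in (iii). The non-splitting in (ii) follows. ∎

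### 3.3. Uniqueness

The nilradical $\mathfrak n$ of $\mathfrak p_{n-1}$ acts by the derivations $\partial/\partial x_a$, where $x_a=z_a/z_n$. Write $\Omega^k=W_k\otimes\Omega^0$, where $W_k$ is the irreducible $\mathfrak p_{n-1}$-module of forms with constant coefficients. The Chevalley–Eilenberg complex of $\mathfrak n$ with values in $\Omega^0$ is $\Omega^\bullet$. Hence
$$H^q(\mathfrak n,\Omega^k)=W_k\otimes H^q,\tag{4}$$
with $\mathfrak p_{n-1}$ acting trivially on $H^q$.

In particular, the $\mathfrak u$-invariants of $\Omega^k$ form the line spanned by $dx_{n-k}\wedge\dots\wedge dx_{n-1}$. This line lies in the socle. Its weight $\mu_k$ is $\lambda_{k,n-1}$ if $k>0$, and $0$ if $k=0$.

**Proposition 3.3.1.** *If $S$ is a constituent of $\Omega^k$ other than the socle, then $\mathrm{Ext}^1_{D(G)}(S,\Omega^k)=0$.*

*Proof.* Write $S=\check{\mathcal F}_P(L,\pi)$ with $L$ simple of highest weight $\lambda$. (For $S=H^k$, take $P=G$ and $\lambda=0$.) Then $\lambda\ne\mu_k$, so $\mathrm{Hom}_{\mathfrak g}(L,\Omega^k)=0$. Moreover $\pi$ is irreducible, and it is infinite-dimensional unless $S=C_{k+1,n-1}$.

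**Step 1.** *The space $\mathrm{Ext}^1_{\mathfrak g}(L,\Omega^k)$ is finite-dimensional, and is zero if $S=C_{k+1,n-1}$.*

Let $N$ be the radical of the Verma module of highest weight $\lambda$. There is an exact sequence
$$\mathrm{Hom}_{\mathfrak g}(N,\Omega^k)\to\mathrm{Ext}^1_{\mathfrak g}(L,\Omega^k)\to H^1(\mathfrak b,\lambda^{-1}\otimes\Omega^k).$$
The dimension of the first term is at most the multiplicity in $N$ of the simple module of highest weight $\mu_k$. Since $\lambda\neq\mu_k$, the Hochschild–Serre spectral sequence and (4) identify the last term with the finite-dimensional space $H^1(\mathfrak b/\mathfrak n,\lambda^{-1}\otimes W_k)$.

Suppose $\lambda=\mu_{k+1}$. Then all weights of $N$ have last entry at most $-k-1$, so the first term vanishes. The central element $E_{nn}$ of $\mathfrak b/\mathfrak n$ acts by $1$ on $\lambda^{-1}\otimes W_k$, so the last term vanishes too.

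**Step 2.** Let $E$ be an extension of $S$ by $\Omega^k$, and form the Fréchet space
$$E'=\mathrm{Hom}_{\mathfrak g}(L,E)\times_{\mathrm{Hom}_{\mathfrak g}(L,S)}\pi^\vee .$$
The projection $E'\to\pi^\vee$ is continuous, injective and $P$-equivariant, and its cokernel embeds in $\mathrm{Ext}_{\mathfrak g}^1(L,\Omega^k)$. By the open mapping theorem its image is closed.

The annihilator of the image is a subrepresentation of $\pi$ of dimension at most $\dim\mathrm{Ext}^1_{\mathfrak g}(L,\Omega^k)$. By Step 1 it is zero. So $E'\to\pi^\vee$ is a topological isomorphism, and by (F3) its inverse gives a section $S\to E$. ∎

*End of the proof of Theorem 1.2.1.* Let $X$ be uniserial as in (i). By Proposition 3.3.1, the embedding of its socle into $\Omega^k$ extends to $X$. The extension is injective, and its image is $X_k$ because a submodule is determined by its constituents.

Let $M$ be as in (ii). Extend the embedding of $M_1$ (of $M_2$, if $k=0$) to a map $f:M\to\Omega^k$. It is injective on $M_2$, since a nonzero kernel would split $M_2$. Hence $f(M_2)=\ker d$, and $f$ induces an endomorphism of $X_{k+1}$. By (i), this endomorphism is zero or bijective. If it is zero and $k<n-1$, then $f$ retracts $M$ onto $M_2$ and so splits $M/M_1$, which is excluded. Thus $f$ is an isomorphism.

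For (iv), a map $f:\Omega^k\to\Omega^{k+1}$ kills $\ker d$, which shares no constituent with the target. The induced map $X_{k+1}\to\Omega^{k+1}$ acts on the $\mathfrak u$-invariant line by a scalar $t$. Then the socle of $\Omega^{k+1}$ is not a constituent of the image of $f-td$, so $f=td$. ∎

## 4. Bounds on Ext groups

We bound Ext groups between Orlik–Strauch modules, and recall what we need about $\mathcal D$-modules on $\mathbb P$.

### 4.1. Reduction to the Lie algebra

Let $\Pi=\mathcal F_Q(M',\pi)$ and $Y=\Pi^\vee$. Let $w$ run through permutation matrices representing $B\backslash G/Q$, and put $B_w=B\cap wQw^{-1}$. The Bruhat filtration of $\mathrm{Ind}_Q^G\pi$ has graded pieces $\sigma_w=\text{c-ind}_{B_w}^B{}^w\pi$.

**Proposition 4.1.1.** *Let $M\in\mathcal O^B$, let $\chi$ be a smooth character of $T$, and let $m_w$ be the multiplicity of $\chi$ in $(\sigma_w)_U$. Suppose that $\mathrm{Ext}^q_{\mathfrak g}(M,{}^wM')=0$ whenever $q<e$ and $m_w\ne0$. Then $\mathrm{Ext}^q_{D(G)}(\check{\mathcal F}_B(M,\chi),Y)$ vanishes for $q<e$. For $q=e$, its dimension is at most*
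$$\sum_wm_w\dim\mathrm{Ext}^e_{\mathfrak g}(M,{}^wM').$$

*Proof.* Choose a $B$-equivariant free resolution $U(\mathfrak g)\otimes F_\bullet\to M$, where the $F_q$ are finite-dimensional algebraic representations of $B$. For a $\mathfrak g$-module $N$, the complex $C(N)=N\otimes F_\bullet$ computes $\mathrm{Tor}^{\mathfrak g}(N,M)$, and $\mathfrak b$ acts by zero on its homology. The continuous dual of $C(\Pi)$ computes $\mathrm{Ext}_{\mathfrak g}(M,Y)$. Put $\tau_q=H_q(C(\Pi))$.

**Step 1.** *Stalks.* The space $\Pi$ is a module over the locally constant functions on the profinite set $G/Q$, and these functions commute with $\mathfrak g$. Thus $\Pi$ and $\tau_q$ are the spaces of sections of sheaves on $G/Q$, and homology can be computed on stalks.

The stalk of $\Pi$ at the base point is $M^\dagger\otimes\pi$, where $M^\dagger$ is the stalk of $\mathcal F_Q(M',1)$. Restrict functions to the unipotent radical opposite to $Q$. The formal solutions of the defining equations are then $M'^*$, the convergent ones are $M^\dagger$, and the polynomial ones are the graded dual $M^\circ$ of $M'$.

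Let $h=\mathrm{diag}(1,\dots,n)\in\mathfrak t$ and $m\in\mathbb Z$. The eigenvalues of $h$ on the coordinates are nonzero integers of one sign. So $h-m$ multiplies all but finitely many monomials by nonzero integers, bounded linearly in the degree. Dividing by such integers preserves convergence of germs. Hence $h-m$ is bijective on $M^\dagger/M^\circ$.

It follows that $whw^{-1}$ acts bijectively on $C({}^w(M^\dagger/M^\circ))$. It also acts by zero on the homology, so this complex is exact. The homology of $C({}^wM^\circ)$ is that of its weight zero part, which is finite-dimensional in each degree. Therefore the stalk of $\tau_q$ at $wQ$ is
$$\mathrm{Ext}^q_{\mathfrak g}(M,{}^wM')^*\otimes{}^w\pi .$$
The torus acts trivially on the first factor. So does $B_w$, which is the normal closure of $T$ in $B_w$.

**Step 2.** *Duality.* Let $v$ be a cycle in $C(\Pi)$. For small $\xi\in\mathfrak b$ we have $\exp(\xi)v-v=\xi v'$, where $v'=\sum_{m\ge1}\xi^{m-1}v/m!$ is again a cycle. Thus $\tau_q$ is a smooth representation of $B$. By Step 1 and the theory of equivariant $\ell$-sheaves [BZ76, §2], it has a finite filtration with graded pieces
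$$\mathrm{Ext}^q_{\mathfrak g}(M,{}^wM')^*\otimes\sigma_w.\tag{5}$$

In particular $\tau_q$ has countable dimension. Choose a complement $V$ to the boundaries in the cycles, with its finest topology. The surjection from $C_{q+1}(\Pi)\oplus V$ onto the cycles is open, by the open mapping theorem for spaces of compact type [S02, Prop. 8.8]. So the boundaries are closed, and $\mathrm{Ext}^q_{\mathfrak g}(M,Y)=\tau_q^*$.

**Step 3.** *There is a spectral sequence*
$$\mathrm{Ext}^a_{D^\infty(B)}\big(\chi^{-1},\mathrm{Ext}^b_{\mathfrak g}(M,Y)\big)\Longrightarrow\mathrm{Ext}^{a+b}_{D(G)}(\check{\mathcal F}_B(M,\chi),Y),\tag{6}$$
*where $D^\infty(B)$ is the algebra of locally constant distributions.*

Let $F$ be a finite-dimensional algebraic representation of $B$. The locally analytic Poincaré lemma along the cosets of $B$ gives $\mathrm{Tor}^{U(\mathfrak b)}_{>0}(D(H),F)=0$ for $H=B$ and $H=G$. Hence $D(B)\otimes_{\mathfrak b}F$ is acyclic for $D(G)\otimes_{D(B)}-$.

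By the Iwasawa decomposition, this functor equals $D(G_0)\otimes_{D(B_0)}-$, where $G_0$ and $B_0$ are the groups of integral points. Over $D(B_0)$, the module $F\otimes\chi^{-1}$ is a summand of $D(B)\otimes_{\mathfrak b}F=F\otimes D^\infty(B)$, so it is acyclic too. For an injective $D(G)$-module $I$, we therefore have
$$\mathrm{Ext}^{>0}_{\mathfrak b}(F,I)=0=\mathrm{Ext}^{>0}_{D(B)}(F\otimes\chi^{-1},I).$$
By [ST05, §3], $\mathrm{Ext}^a_{D^\infty(B)}(\chi^{-1},\mathrm{Ext}^b_{\mathfrak b}(F,I))$ converges to $\mathrm{Ext}^{a+b}_{D(B)}(F\otimes\chi^{-1},I)$. So $\mathrm{Hom}_{\mathfrak b}(F,I)$ is acyclic for $\mathrm{Hom}_{D^\infty(B)}(\chi^{-1},-)$.

Now choose a resolution $M_\bullet\to M$ by modules $U(\mathfrak g)\otimes_{\mathfrak b}F$, and an injective resolution $Y\to I^\bullet$. By (F1) and (F3), the abutment of (6) is the cohomology of
$$\mathrm{Hom}_{D^\infty(B)}\big(\chi^{-1},\mathrm{Hom}_{\mathfrak g}(M_\bullet,I^\bullet)\big).$$
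The inner complex has acyclic terms and computes $\mathrm{Ext}_{\mathfrak g}(M,Y)$, which gives (6). The free resolution above can be chosen to map equivariantly to $M_\bullet$, so the $D^\infty(B)$-action agrees with that of Step 2.

**Step 4.** For smooth $\tau$ and any $D^\infty(B)$-module $N$, we have $\mathrm{Hom}_{D^\infty(B)}(N,\tau^*)=\mathrm{Hom}_B(\tau,(N^*)^{\mathrm{sm}})$. The functor $(-)^{\mathrm{sm}}$ is cut out by idempotents, so it is exact. Thus duality turns projective resolutions into injective ones, and the left side of (6) is
$$\mathrm{Ext}_B^a(\tau_b,\chi)=\mathrm{Ext}_T^a((\tau_b)_U,\chi),$$
computed among smooth representations. By (5), this vanishes for $b<e$ and satisfies the stated bound for $(a,b)=(0,e)$. ∎

### 4.2. $\mathcal D$-modules on projective space

The ring $\mathcal D=\Gamma(\mathbb P,\mathcal D_{\mathbb P})$ is a quotient of $U(\mathfrak g)$. By [BB81], global sections identify quasi-coherent $\mathcal D_{\mathbb P}$-modules with $\mathcal D$-modules. The same holds on the full flag variety, with $\mathcal D$ replaced by the quotient $U_0$ of $U(\mathfrak g)$ at the trivial infinitesimal character. Let $f$ be the projection from the flag variety to $\mathbb P$. Restriction along $U_0\to\mathcal D$ corresponds to $f^*$. We use the usual operations on $\mathcal D$-modules [HTT08].

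Let $M_X=H_{\mathbb P_X}^{n-|X|}(\mathbb P,\mathcal O)$ be the simple $\mathcal D$-module attached to $\mathbb P_X$, and put $M_j=M_{[1,j]}$. Then $M_n=K$, and $M_j=L_{1,j}$ for $j<n$ by §3.1. Let $\mathcal C_{\mathcal D}\subseteq\mathcal C$ consist of the modules on which $U(\mathfrak g)$ acts through $\mathcal D$. It contains $\check{\mathcal F}_P(M,\pi)$ whenever $M$ is a $\mathcal D$-module.

**Lemma 4.2.1.**

(i) *If $X\cap X'=\emptyset$, all $\mathrm{Ext}^q_{\mathfrak g}(M_X,M_{X'})$ vanish. Otherwise they vanish for $q<e:=|X\triangle X'|$, and $\mathrm{Ext}^e_{\mathfrak g}$ is a line.*

(ii) *A multiplicity free object of $\mathcal C$ whose constituents lie in $\mathcal C_{\mathcal D}$ lies in $\mathcal C_{\mathcal D}$.*

*Proof.* (i) The smooth subvarieties $f^{-1}\mathbb P_X$ and $f^{-1}\mathbb P_{X'}$ meet cleanly, so base change gives
$$\mathrm{Ext}^q_{U_0}(M_X,M_{X'})=H_{\mathrm{dR}}^{q-e}\big(f^{-1}(\mathbb P_X\cap\mathbb P_{X'})\big).$$
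Since $U(\mathfrak g)$ is free over its centre, each $\mathrm{Tor}_b^{U(\mathfrak g)}(U_0,M_X)$ is a sum of copies of $M_X$. The change of rings spectral sequence gives the claim.

(ii) A multiplicity free module has no nonzero nilpotent endomorphism. The centre of $U(\mathfrak g)$ is central in $D(G)$ [ST02a, Prop. 3.7], so the module is a $U_0$-module. The fibres of $f$ are flag varieties, which have $H^0_{\mathrm{dR}}=K$ and $H^1_{\mathrm{dR}}=0$. Taking sections horizontal along the fibres therefore shows that the image of $f^*$ is closed under extensions. ∎

For a $\mathcal D$-module $Y$ with associated sheaf $\mathcal Y$, put
$$R_k^q(Y)=H^q(\mathbb P,\Omega^k_{\mathbb P}\otimes\mathcal Y),\qquad H^q_{\mathrm{dR}}(Y)=H^q(\mathbb P,\Omega^\bullet_{\mathbb P}\otimes\mathcal Y).$$

**Lemma 4.2.2.** *These are $\delta$-functors from $\mathcal C_{\mathcal D}$ to $\mathcal C$. They commute with $\check{\mathcal F}_P(-,\pi)$, naturally in $\pi$ and compatibly with connecting maps.*

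*Proof.* They are the functors $\mathrm{Ext}_{\mathcal D}^q(N,-)$ for $N=\Gamma(\mathcal D_{\mathbb P}\otimes\bigwedge^kT_{\mathbb P})$ and for $N=K$. Resolve $N$ equivariantly by modules $\mathcal D\otimes F_\bullet$, where the $F_q$ are finite-dimensional algebraic representations of $G$. The functors are then the cohomology of $F_\bullet^*\otimes Y$, and we apply (F1) and (F3). ∎

For the modules $M_j$ we have
$$H^q_{\mathrm{dR}}(M_j)=H_{\mathrm{dR}}^{q-n+j}(\mathbb P_j),\qquad R^q_k(M_j)=H_{\mathbb P_j}^{q+n-j}(\mathbb P,\Omega^k_{\mathbb P})\longrightarrow H^{q+n-j}(\mathbb P,\Omega^k_{\mathbb P}).\tag{7}$$
The arrow is surjective for $q=0$ and bijective for $q>0$, because $n-j$ affine open sets cover $\mathbb P\setminus\mathbb P_j$.

The $*$-extension and the $!$-extension of the structure sheaf of $\mathbb P_{j+1}\setminus\mathbb P_j$ give exact sequences in $\mathcal O^{P_j\cap P_{j+1}}$:
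$$0\to M_{j+1}\to\nabla_j\to M_j\to0,\qquad0\to M_j\to\Delta_j\to M_{j+1}\to0.$$
Up to nonzero scalars, the connecting maps of $\nabla_j$ are the Gysin map on $H_{\mathrm{dR}}$ and enlargement of supports on $R_k$. The connecting map of $\Delta_j$ on $H_{\mathrm{dR}}$ is restriction from $\mathbb P_{j+1}$ to $\mathbb P_j$.

## 5. Construction of the section

We glue the module $\widetilde\Omega^0$, compute its de Rham cohomology, and deduce Theorem 1.2.2.

### 5.1. Extensions between the constituents

For a segment $x$, put
$$S_x=\check{\mathcal F}_{P_{|x|}}(M_{|x|},\pi_x).$$
By (F2), these are pairwise non-isomorphic irreducible objects of $\mathcal C_{\mathcal D}$. The $S_{[1,b]}$ are the constituents of $\Omega^0$. Lemma 4.2.2 and (7) give
$$H^q_{\mathrm{dR}}(S_x)=I_x\otimes H^{q-n+|x|}_{\mathrm{dR}}(\mathbb P_{|x|}),\qquad R_k^q(S_x)\longrightarrow I_x\otimes H^{q+n-|x|}(\mathbb P,\Omega^k_{\mathbb P}),\tag{8}$$
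where the arrow is surjective for $q=0$ and bijective for $q>0$.

Between segments, draw the *growing* arrows $[a,b]\to[a,b+1]$ and the *shrinking* arrows $[a,b]\to[a+1,b]$. Write $y\le x$ if a path leads from $x$ to $y$. Thus $[a',b']\le[a,b]$ means that $a'\ge a$ and $b'\ge b$.

**Lemma 5.1.1.** *For each arrow $x\to y$, there is an extension $\varepsilon_{xy}$ of $S_x$ by $S_y$ in $\mathcal C_{\mathcal D}$, and a map $\varphi_{xy}:I_x\to I_y$ whose image contains all the common constituents, with the following properties up to nonzero scalars.*

(i) *The connecting map on $H_{\mathrm{dR}}$ is $\varphi_{xy}$ tensored with the Gysin map if the arrow is growing, and with the restriction map if it is shrinking.*

(ii) *For a growing arrow, the connecting map on $R_k$ lies over $\varphi_{xy}\otimes\mathrm{id}$ in (8).*

*Proof.* Let $x=[a,b]$. For a growing arrow, take
$$j=|x|,\qquad M=\nabla_j,\qquad\pi=\langle1_x,\nu_{b+1},\rho_y\rangle.$$
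By §2.2 we have $\nu_{b+1}\times\rho_y\twoheadrightarrow\rho_x$ and $1_y\hookrightarrow1_x\times\nu_{b+1}$. For a shrinking arrow, take
$$j=|y|,\qquad M=\Delta_j,\qquad\pi=\langle1_y,\nu_a,\rho_x\rangle.$$
Here $1_y\times\nu_a\twoheadrightarrow1_x$ and $\rho_y\hookrightarrow\nu_a\times\rho_x$.

Put $P=P_j\cap P_{j+1}$. In both cases, (F1) gives
$$S_x\hookrightarrow\check{\mathcal F}_P(M_{|x|},\pi)\qquad\text{and}\qquad\check{\mathcal F}_P(M_{|y|},\pi)\twoheadrightarrow S_y.$$
Pull back and push out $\check{\mathcal F}_P(M,\pi)$ along these maps to obtain $\varepsilon_{xy}$. Let $\varphi_{xy}$ be the composite $I_x\hookrightarrow(\mathrm{Ind}_P^G\pi)^\vee\twoheadrightarrow I_y$. The middle term is multiplicity free, which gives the claim about the image. Properties (i) and (ii) follow from Lemma 4.2.2. ∎

**Lemma 5.1.2.** *Let $y<x=[a,b]$.*

(i) *If $x\to y$ is an arrow, then $\mathrm{Ext}^1_{D(G)}(S_x,S_y)$ is a line spanned by $\varepsilon_{xy}$.*

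(ii) *Otherwise $\mathrm{Ext}^1_{D(G)}(S_x,S_y)=0$. Moreover $\mathrm{Ext}^2_{D(G)}(S_x,S_y)=0$, unless $a<b$ and $y=[a+1,b+1]$. In that case it is a line, and the Yoneda products along both paths from $x$ to $y$ are nonzero.*

*Proof.* **Step 1.** *Upper bounds.* Put $j=|x|$. Let $e=|x\triangle y|$ if $x$ meets $y$, and $e=\infty$ otherwise. Consider the orderings $o$ whose first $j$ entries form the set $x$. By (S1), Lemma 4.2.1(i) and Proposition 4.1.1,
$$\mathrm{Ext}^q_{D(G)}(\check{\mathcal F}_B(M_j,\chi_o),S_y)$$
vanishes for $q<e$. For $q=e$, its dimension is at most the multiplicity of $\chi_o$ in $(\mathrm{Ind}\,\pi_y)_U$, which is $0$ or $1$.

Every constituent $\pi$ of one of the $\mathrm{Ind}_B^{P_j}\chi_o$ embeds in one of them, say with cokernel $\pi'$. This gives
$$0\to\check{\mathcal F}_{P_j}(M_j,\pi')\to\check{\mathcal F}_B(M_j,\chi_o)\to\check{\mathcal F}_{P_j}(M_j,\pi)\to0.$$
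We argue by induction on $q$, for all such $\pi$ at once. It follows that $\mathrm{Ext}^q(\check{\mathcal F}_{P_j}(M_j,\pi),S_y)$ vanishes for $q<e$, and that for $q=e$ it embeds in $\mathrm{Ext}^e(\check{\mathcal F}_B(M_j,\chi_o),S_y)$.

For $\pi=\pi_x$ we may take $o=(a,\dots,b,\,n,\dots,b+1,\,a-1,\dots,1)$. Now $e=1$ exactly for arrows. If $e=2$, then $y$ is $[a+2,b]$ or $[a,b+2]$, or else $a<b$ and $y=[a+1,b+1]$. In the first two cases, $\chi_o$ does not occur in $(\mathrm{Ind}\,\pi_y)_U$, by (S1). This proves all the upper bounds.

**Step 2.** *Non-vanishing.* By (S2), the modules $I_x$ and $I_y$ at the ends of an arrow share a constituent. So $\varepsilon_{xy}$ has a nonzero connecting map and does not split.

Let $x\to x'\to y=[a+1,b+1]$ be a path, with $a<b$. The constituent $V_{[a,b]}^\vee$ is common to $I_x$, $I_{x'}$ and $I_y$, so $\varphi_{x'y}\varphi_{xx'}\ne0$. The composite of the Gysin and restriction maps, in either order, is cup product with the hyperplane class of $\mathbb P_j\cong\mathbb P^{j-1}$. It is nonzero because $j\ge2$. Hence the two connecting maps have a nonzero composite.

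If the Yoneda product were zero, the two extensions would fit into a module of length three. This module would lie in $\mathcal C_{\mathcal D}$ by Lemma 4.2.1(ii), which would force the composite to vanish. ∎

### 5.2. Gluing the constituents

**Proposition 5.2.1.** *Up to isomorphism, there is a unique multiplicity free module $\widetilde\Omega^0\in\mathcal C$ whose ordered set of constituents is that of the $S_x$. It lies in $\mathcal C_{\mathcal D}$, and its quotient with constituents $S_{[1,b]}$, $1\le b\le n$, is $\Omega^0$.*

*Proof.* Call a set of segments *closed* if no arrow leaves it. We construct a unique module $Y_\Phi$ for each closed set $\Phi$, adding one segment $x$ at a time.

Suppose that $\Phi$ and $\Phi\cup\{x\}$ are closed, with $x\notin\Phi$. The first step is $x=[n,n]$, and in every later step $x$ has one or two outgoing arrows. Let $N\subseteq Y_\Phi$ be the submodule attached to $\{y<x\}$. Its cosocle is $\bigoplus_{x\to y}S_y$, and we let $N'$ be its radical. By Lemma 5.1.2 there is an exact sequence
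$$0\to\mathrm{Ext}^1(S_x,N)\to\bigoplus_{x\to y}K\varepsilon_{xy}\to\mathrm{Ext}^2(S_x,N').$$

If $x=[a,b]$ has only one outgoing arrow, then $a=b$ or $b=n$, and the last term vanishes. Otherwise put $z=[a+1,b+1]$. Then $S_z$ is a quotient of $N'$, and the last term embeds in the line $\mathrm{Ext}^2(S_x,S_z)$, where both $\varepsilon_{xy}$ have nonzero image.

In either case, $\mathrm{Ext}^1(S_x,N)$ is a line whose generator has a nonzero component along every arrow. Pushing this generator out along $N\subseteq Y_\Phi$ gives $Y_{\Phi\cup\{x\}}$. Every module with the required order arises in this way, which proves uniqueness.

The last two claims follow from Lemma 4.2.1(ii) and Theorem 1.2.1(i), (ii). ∎

### 5.3. Proof of Theorem 1.2.2

Put $\widetilde\Omega^k=R_k^0(\widetilde\Omega^0)$, with the de Rham differential. This is a complex in $\mathcal C$ by Lemma 4.2.2.

The module $\widetilde\Omega^0$ has a filtration whose graded pieces are the *rows*, with $a$ fixed. It has another whose graded pieces are the *columns*, with $b$ fixed. The corresponding sequences of maps $\varphi$ are
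$$I_{[a,a]}\to I_{[a,a+1]}\to\dots\to I_{[a,n]}\to0,\qquad0\to I_{[1,b]}\to I_{[2,b]}\to\dots\to I_{[b,b]}.\tag{9}$$
By (S2), a constituent of either sequence occurs in exactly two consecutive terms, or else only in the term with $|x|=1$. Hence both sequences are complexes, exact away from that term.

**Step 1.** *For a row $Y$, we have $R_k^q(Y)=0$ for $q>0$.*

By (8), for $q>0$ the module $R_k^q(S_x)$ is $I_x$ if $|x|=n-k+q$, and zero otherwise. For $|x|=n-k$, the module $R^0_k(S_x)$ surjects onto $I_x$. Filter $Y$ by its constituents. By Lemma 5.1.1(ii) and the first sequence in (9), the second page of the resulting spectral sequence vanishes in positive degrees.

It follows that $\widetilde\Omega^\bullet$ computes $H_{\mathrm{dR}}^\bullet(\widetilde\Omega^0)$, which therefore vanishes in degrees above $n-1$. The kernel of $\widetilde\Omega^0\to\Omega^0$ is also filtered by rows, so $\widetilde\Omega^k\to R_k^0(\Omega^0)$ is surjective.

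The sheaf attached to $\Omega^0$ is a direct image from any affine space $\mathbb A\subset\mathbb P$ containing $\mathbb H$. Hence
$$R_k^0(\Omega^0)=\Omega^k(\mathbb A)\otimes_{\mathcal O(\mathbb A)}\Omega^0=\Omega^k.$$
This identification respects $d$. It is $D(G)$-linear, because contraction with vector fields embeds both sides in $\mathrm{Hom}(\bigwedge^k\mathfrak g,\Omega^0)$. We obtain the surjection $\widetilde\Omega^\bullet\to\Omega^\bullet$.

**Step 2.** *For a column $Y$, we have $H^q_{\mathrm{dR}}(Y)=0$ for $q<n-1$.*

Filter $Y$ by its constituents. By (8) and Lemma 5.1.1(i), the first page of the spectral sequence is a direct sum of complexes indexed by $i\ge0$. The $i$-th one is the second sequence in (9), truncated to $|x|\ge i+1$, with $I_x$ in degree $n-|x|+2i$. It has cohomology only at its last term, in degree $n-1+i$.

So $\widetilde\Omega^\bullet$ has a single cohomology module $H$, in degree $n-1$.

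**Step 3.** *We have $H\cong(\mathrm{St}_n^\vee)^{\oplus n}$.*

In the Grothendieck group, (8) gives
$$[H]=\sum_x(-1)^{|x|-1}\,|x|\,[I_x].$$
By (S2), for a nonempty interval $J$ of cardinality $\ell$, the coefficient of $V_J^\vee$ is $\pm\big((\ell-1)-2\ell+(\ell+1)\big)=0$. The coefficient of $\mathrm{St}_n^\vee$ is $n$.

The Lie algebra acts trivially on $H$, by Cartan's formula. The centre of $G$ acts trivially on the constituents of the multiplicity free module $\widetilde\Omega^0$, hence on $\widetilde\Omega^0$ and on $H$. So $H$ is dual to a smooth representation of $\mathrm{PGL}_n(K)$. The Steinberg representation of this group has no non-split smooth self-extension ([Or05], [Dat06]), which proves the claim.

Finally, $H\to H^{n-1}$ is surjective, so its splittings $s$ form an affine space of dimension $n-1$. Define $\widetilde\Omega_s^\bullet$ by replacing $\widetilde\Omega^{n-1}$ with the preimage of $s(\mathrm{St}_n^\vee)$. The composite $\widetilde\Omega_s^\bullet\to\Omega^\bullet\to\mathrm{St}_n^\vee[1-n]$ is then a quasi-isomorphism. ∎

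**Remark 5.3.1.** By Step 1, $[\widetilde\Omega^k]=\sum_{x,q}(-1)^q[R_k^q(S_x)]$. Using (S2) and the proof of Corollary 3.1.3, we see that $\widetilde\Omega^k_s$ is multiplicity free. Its constituents are the $\check{\mathcal F}_{P_j}(L_{k,j},\pi_x)$ and $\check{\mathcal F}_{P_j}(L_{k+1,j},\pi_x)$ for $|x|=j<n$, together with the $V_J^\vee$ for intervals $J$ of cardinality $n-k$ or $n-k-1$. These are the constituents of the corresponding term in [BQ24].

### 5.4. Holomorphic discrete series

Let $L(\mu)$ be an irreducible algebraic representation of $G$. For a module $Y$ with trivial generalized infinitesimal character, let $\mathcal T(Y)$ be the summand of $L(\mu)\otimes Y$ with the generalized infinitesimal character of $L(\mu)$. By [JLS, Thms. 1 and 2], $\mathcal T$ is an equivalence between the corresponding categories of coadmissible modules, and it commutes with $\check{\mathcal F}$. On category $\mathcal O$ it sends $L(w\cdot0)$ to $L(w\cdot\mu)$.

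So Theorems 1.2.1 and 1.2.2 hold for $\mathcal T(\Omega^\bullet)$, with $w\cdot0$ replaced by $w\cdot\mu$ and $V_J^\vee$ by $L(\mu)\otimes V_J^\vee$.

This complex is Schneider's complex of holomorphic discrete series [S92, §3]. Indeed, $L(\mu)\otimes\Omega^k$ is filtered by the sections of the homogeneous bundles attached to the irreducible $\mathfrak p_{n-1}$-constituents of $L(\mu)\otimes W_k$. By Kostant's theorem, exactly one of these has the infinitesimal character of $L(\mu)$, namely the one attached to $H^k(\mathfrak n,L(\mu))$. This is Schneider's $k$-th term. His differentials are nonzero, so by Theorem 1.2.1(iv) they agree with ours up to scalars.

All the arguments of this paper remain valid with coefficients in a finite extension of $K$.
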